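\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\module}{\mathcal{M}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\preq}{\mathcal{P}}
\newcommand{\dLie}{\mathcal{L}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tD}{\widetilde{D}}

\title{On the Casimir operators of polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\noindent\textbf{MS Classification :} 53D50, 53D20, 47B35, 81S10
\end{footnotesize}

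\begin{abstract}
The quantum space of a moduli space of polygons is the invariant part of a
tensor product of irreducible representations of $SU(2)$. L.~Charles proved
that the partial Casimir operators of this product are Toeplitz operators,
whose principal symbols are the squared lengths of the diagonals and whose
subprincipal symbols vanish. We give an elementary proof of this theorem. It
consists in expanding a sum of three squares, with the help of the connection
pulled back from the polygon space, and then integrating by parts. It uses no
Fourier integral operator, kernel estimate or symbolic calculus, and it yields
a formula which is exact for every value of the semi-classical parameter.
\end{abstract}

\section{Introduction}

Fix positive numbers $\ell_1,\ldots,\ell_n$. The closed chains
$x_1+\ldots+x_n=0$ of vectors of $\R^3$ with $|x_i|=\ell_i$, taken modulo
rotations, form the polygon space $\module_\ell$. For generic lengths it is a
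compact K\"ahler manifold, and the lengths of the diagonals of a triangulation
are action coordinates \cite{KaMi}, \cite{Ch}. If the $\ell_i$ are integers and
a parity condition holds, the half-form quantization of $\module_\ell$ at level
$k$ is identified with
$$ \Hilbert_{k\ell-1} = \bigl(E_{k\ell_1-1}\otimes\ldots\otimes
E_{k\ell_n-1}\bigr)^{SU(2)}, $$
where $E_m$ is the irreducible representation of dimension $m+1$.

A subset $I$ of $\{1,\ldots,n\}$ determines a classical observable
$h_I=|\sum_{i\in I}x_i|^2$ and a quantum one, the Casimir operator $Q_I$ of the
factors indexed by $I$. The main result of Charles' paper \cite{Ch} is that
$k^{-2}Q_I$ is a Toeplitz operator of $\module_\ell$ with principal symbol
$h_I$ and subprincipal symbol zero, cf. theorem \ref{theo:main} below. His
description of the joint eigenstates and his derivation of the asymptotics of
the $6j$-symbols start from this fact.

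The original proof, which is the only one we know of, has two stages. The
symbolic calculus of \cite{BoGu} and \cite{Ch1} gives the analogous statement
on a product of spheres. The statement is then carried over to the quotient by
a reduction theorem for Toeplitz operators. That theorem requires showing that
the Guillemin-Sternberg isomorphism is a Fourier integral operator, composing
such operators by stationary phase, and using the subprincipal calculus of
Lagrangian sections. At the level of principal symbols, related reduction
theorems were obtained in \cite{Ch2}, \cite{MaZh} and \cite{HaKi}.

Here we prove the theorem by a direct computation. As in \cite{Ch}, we begin by
writing $Q_I$ as the sum of the squares of three Kostant-Souriau operators. The
new point is to express these operators with the connection pulled back from
$\module_\ell$, rather than with the Fubini-Study connection. The former is
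invariant under the complexified group. As a result, when the squares are
expanded in powers of $k$, each coefficient descends to the quotient. The first
two make up exactly the Kostant-Souriau operator of $h_I$. An integration by
parts replaces the third by a function independent of $k$.

This integration by parts goes back to Tuynman \cite{Tu}. It was iterated to
second order by Andersen \cite{An} in his work on Hitchin's connection, and
adapted to half-forms in \cite{Ch1}. The Leibniz rule for half-forms that we
use can be found in \cite{Ch3}. Let us also mention that holomorphic
differential operators are related to deformation quantization in \cite{CLL},
and that March\'e and Paul \cite{MaPa} obtained exact symbols for the curve
operators of the four-holed sphere from their matrix elements. Our argument
depends on $Q_I$ being a differential operator. It does not recover the other
results of \cite[section 8]{Ch}, on the reduction of arbitrary Toeplitz
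operators and the unitarization of the Guillemin-Sternberg map, and it does not
use them.

Section \ref{sec:setting} recalls the definitions which enter the theorem and
states it. The whole proof is in section \ref{sec:proof}.

\section{Quantization of the polygon spaces}\label{sec:setting}

\subsection{Half-forms and Toeplitz operators}\label{sec:toeplitz}

Let $N$ be a complex manifold and $L\to N$ a holomorphic Hermitian line bundle
with Chern connection $\nabla$. Let $\delta$ be a half-form bundle, that is, a
holomorphic line bundle with an isomorphism $\varphi$ from $\delta^2$ to the
canonical bundle. Functions and vector fields are allowed to be complex. As in
\cite[section 1.4]{Ch1}, the Lie derivative of a half-form $\sigma$ is defined
by requiring that $2\varphi(\sigma\otimes\dLie_X^\delta\sigma)$ be the
component of type $(\dim N,0)$ of $\dLie_X\varphi(\sigma^2)$. On the sections
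of $L^k\otimes\delta$ we set
$$ D_X=\nabla_X^{L^k}\otimes\id+\id\otimes\dLie^\delta_X . $$

Choose local holomorphic frames $t$ of $L$ and $\sigma$ of $\delta$. Write
$|t|^2=e^{-\phi}$ and $\Omega=\varphi(\sigma^2)$, and identify the section
$u\,t^k\otimes\sigma$ with the function $u$. Since
$\nabla t=-\partial\phi\otimes t$ and $\dLie_X\Omega=d\iota_X\Omega$, the
operator $D_X$ kills the holomorphic sections when $X$ has type $(0,1)$. For
$Z$ of type $(1,0)$, the same formulas give
\begin{equation}\label{eq:local}
D_Zu=e^{k\phi}\bigl(Z+\tfrac12\dv Z\bigr)\bigl(e^{-k\phi}u\bigr),
\qquad\text{where }\ \partial\iota_Z\Omega=(\dv Z)\,\Omega .
\end{equation}
Because $\dv(fZ)=f\dv Z+Z(f)$, we have the Leibniz rule
\begin{equation}\label{eq:leibniz}
f\circ D_Z+D_Z\circ f=2fD_Z+Z(f)=D_{2fZ}.
\end{equation}

Now let $(N,\omega)$ be compact K\"ahler, with $L$ of curvature
$\frac1i\omega$. For $f\in\Ci(N)$, define $X_f$ by $df+\omega(X_f,\cdot)=0$ and
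put $Z_f=-iX_f^{1,0}$. The Kostant-Souriau operator of $f$ is
$\preq_k(f)=f+\frac1{ik}D_{X_f}$. Thus
\begin{equation}\label{eq:KS}
\preq_k(f)\,s=fs+k^{-1}D_{Z_f}s \qquad\text{for holomorphic } s .
\end{equation}
The metrics of $L$ and of the canonical bundle, together with the Liouville
measure, define a scalar product on the sections of $L^k\otimes\delta$. Let
$\Pi_k$ be the orthogonal projector onto $H^0(N,L^k\otimes\delta)$. Following
\cite{Ch}, a sequence $(T_k)$ of endomorphisms of these spaces is a
\emph{Toeplitz operator} if
$$ \bigl\|T_k-\Pi_k\preq_k(f(\cdot,k))\bigr\|=O(k^{-\infty}) $$
for some sequence $f(\cdot,k)$ with an asymptotic expansion
$f_0+k^{-1}f_1+\ldots$ in $\Ci(N)$. The functions $f_0$ and $f_1$ are its
\emph{principal} and \emph{subprincipal} symbols.

\subsection{The K\"ahler quotient}\label{sec:quotient}

Let $n\geqslant4$ and let $\ell_1,\ldots,\ell_n$ be positive integers such that
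\begin{equation}\label{eq:hyp}
\max_i\ell_i\leqslant\tfrac12\sum_i\ell_i,\qquad
\ell_1\pm\ell_2\pm\ldots\pm\ell_n\neq0,\qquad
n\in2\Z,\qquad \sum_i\ell_i\in2\Z,
\end{equation}
the second condition holding for all signs. We identify $\mathfrak{su}(2)$ with
its dual by the scalar product $-\frac12\operatorname{tr}(\xi\eta)$ and fix an
orthonormal basis $\xi_1,\xi_2,\xi_3$. Let $M\simeq\mathbb{P}^1(\C)^n$ be the
product of the coadjoint orbits of radii $\ell_1,\ldots,\ell_n$, and $J$ its
complex structure. The prequantum and half-form bundles of $M$ are
$$ L=\Ol(\ell_1)\boxtimes\ldots\boxtimes\Ol(\ell_n),\qquad
\delta=\Ol(-1)\boxtimes\ldots\boxtimes\Ol(-1), $$
and $H^0(M,L^k\otimes\delta)=E_{k\ell_1-1}\otimes\ldots\otimes E_{k\ell_n-1}$.
The diagonal action of $SU(2)$ has momentum $x_1+\ldots+x_n$. Let $P$ be its
zero set. By (\ref{eq:hyp}), $P$ is non-empty and $SO(3)$ acts freely on it.
Moreover the diagonal action of $G=PSL(2,\C)$ lifts to $L$ and $\delta$. The
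polygon space is the symplectic quotient $\module_\ell=P/SO(3)$.

Its quantization is defined by the usual K\"ahler reduction, cf. \cite{GuSt},
and \cite{HaKi} for the half-forms. The construction is as follows.
\begin{itemize}
\item The set $M_s=G.P$ is open in $M$. The quotient map $P\to\module_\ell$
extends to a holomorphic principal $G$-bundle $\pi:M_s\to\module_\ell$.

\item The bundles $L_\ell$ and $\delta_\ell$ are the quotients by $G$ of
$L|_{M_s}$ and $\delta|_{M_s}$. So over $M_s$ we have $L=\pi^*L_\ell$ and
$\delta=\pi^*\delta_\ell$ as holomorphic bundles. The metric and the Chern
connection of $L_\ell$ are the quotients of those of $L|_P$.

\item Let $Y_a$ be the $(1,0)$-part of the vector field by which $\xi_a$ acts
diagonally, and let $\gamma=Y_1\wedge Y_2\wedge Y_3$. The half-form structure
$\varphi_\ell$ of $\delta_\ell$ is defined by
\begin{equation}\label{eq:gamma}
\iota_\gamma\,\varphi\bigl((\pi^*\sigma)^2\bigr)=\pi^*\varphi_\ell(\sigma^2).
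\end{equation}
Multiplying $\gamma$ by a positive constant, as is done in \cite{Ch}, changes
neither $\Pi_k$ nor $\preq_k$.

\item Every $\Psi\in\Hilbert_{k\ell-1}$ is $G$-invariant. The
Guillemin-Sternberg map
$$ V_k:\Hilbert_{k\ell-1}\to H^0(\module_\ell,L_\ell^k\otimes\delta_\ell) $$
is defined by $\Psi|_{M_s}=\pi^*(V_k\Psi)$.
\end{itemize}
The map $V_k$ is an isomorphism (\cite{GuSt}, \cite[theorem 3.1]{Ch}). This
only serves to give a meaning to $V_k^{-1}$ in the statement below, and plays
no part in the proof of (\ref{eq:exact}).

\subsection{The Casimir operators}

Let $I\subset\{1,\ldots,n\}$ and let $\rho_I$ be the action of $SU(2)$ on the
factors indexed by $I$. Its momentum has components
$\mu_a=\langle\sum_{i\in I}x_i,\xi_a\rangle$, and $\xi_a$ acts on the sections
of $L^k\otimes\delta$ by $ik\preq_k(\mu_a)$. The function $q=\sum_a\mu_a^2$ and
the Casimir operator
\begin{equation}\label{eq:casimir}
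Q_I=-\sum_a\rho_I(\xi_a)^2=\sum_a\bigl(k\preq_k(\mu_a)\bigr)^2
\end{equation}
are invariant under the diagonal action of $SU(2)$. Hence $q|_P$ descends to a
function $h_I\in\Ci(\module_\ell)$, and $Q_I$ acts on $\Hilbert_{k\ell-1}$. The
first assertion of the next theorem is theorem 3.2 of \cite{Ch}.

\begin{theo}\label{theo:main}
Assume (\ref{eq:hyp}). For every $I\subset\{1,\ldots,n\}$, the sequence
$(k^{-2}V_kQ_IV_k^{-1})$ is a Toeplitz operator of $\module_\ell$. Its
principal symbol is $h_I$ and its subprincipal symbol is zero. More precisely,
there is a function $r\in\Ci(\module_\ell)$, independent of $k$, such that for
all $k\geqslant1$
\begin{equation}\label{eq:exact}
k^{-2}\,V_kQ_I=\Pi_k\bigl(\preq_k(h_I)+k^{-2}r\bigr)V_k .
\end{equation}
\end{theo}

\section{Reduction of the Casimir operators}\label{sec:proof}

\subsection{Proof of theorem \ref{theo:main}}

Let $(R_k)$ be a sequence of differential operators, $R_k$ acting on
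$L_\ell^k\otimes\delta_\ell$. We call it \emph{elementary} if near each point
there are holomorphic coordinates $z_j$ and frames $t$, $\sigma$ in which
\begin{equation}\label{eq:elementary}
R_ku=e^{k\phi}\sum_{|\alpha|\leqslant2}b_\alpha\,
\partial_z^\alpha\bigl(e^{-k\phi}u\bigr)\qquad\text{for all } k,
\end{equation}
with smooth functions $b_\alpha$ independent of $k$. No derivative in $\bar z$
is allowed. The two following propositions are proved in sections
\ref{sec:square} and \ref{sec:parts}.

\begin{prop}\label{prop:square}
There is an elementary sequence $(R_k)$ such that
$$ V_kQ_I=\bigl(k^2\preq_k(h_I)+R_k\bigr)V_k . $$
\end{prop}

\begin{prop}\label{prop:parts}
For any elementary sequence $(R_k)$, there is $r\in\Ci(\module_\ell)$ such that
$\Pi_kR_k=\Pi_kr$ for all $k$. Furthermore, there is a linear differential
operator $B$ of $\module_\ell$ such that
$\Pi_k\preq_k(f)=\Pi_k(f+k^{-1}Bf)$ on holomorphic sections, for all $f$ and
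$k$.
\end{prop}

Since $V_kQ_I$ takes its values in the holomorphic sections, applying $\Pi_k$
to the identity of proposition \ref{prop:square} gives (\ref{eq:exact}). By
Borel's lemma, there is a sequence $g(\cdot,k)$ with the asymptotic expansion
$\sum_{j\geqslant0}k^{-j}(-B)^jr$ in $\Ci(\module_\ell)$. It satisfies
$(1+k^{-1}B)g(\cdot,k)=r+O(k^{-\infty})$ uniformly on $\module_\ell$. As
$\|\Pi_kf\|\leqslant\sup|f|$, it follows that
$$ k^{-2}V_kQ_IV_k^{-1}
=\Pi_k\preq_k\bigl(h_I+k^{-2}g(\cdot,k)\bigr)+O(k^{-\infty}) $$
in operator norm. This proves the theorem. \qed

\subsection{Proof of proposition \ref{prop:square}}\label{sec:square}

\paragraph{Change of connection.}
Over $M_s$ the bundle $L=\pi^*L_\ell$ has two Chern connections. One is the
original connection $\nabla$. The other, $\widetilde\nabla$, belongs to the
metric pulled back from $L_\ell$. Write $D$ and $\tD$ for the corresponding
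operators of section \ref{sec:toeplitz}.

The difference $\beta=\nabla-\widetilde\nabla$ is a $(1,0)$-form. For $x\in P$,
it vanishes on $T_xP$ by the definition of the connection of $L_\ell$. Being
complex linear, it also vanishes on $JT_xP$. These two spaces span $T_xM$,
because $T_xP=(J\,\mathfrak{su}(2).x)^\perp$ and
$\mathfrak{su}(2).x\subset T_xP$. Hence $\beta_x=0$ for all $x\in P$.

Put $Z_a=Z_{\mu_a}$ and $\nu_a=\mu_a+\beta(Z_a)$, so that $\nu_a=\mu_a$ on $P$.
By (\ref{eq:KS}), $k\preq_k(\mu_a)$ acts on holomorphic sections over $M_s$ as
$$ K_a=k\mu_a+D_{Z_a}=k\nu_a+\tD_{Z_a}. $$
We insert this in (\ref{eq:casimir}) and expand the squares with
(\ref{eq:leibniz}):
\begin{equation}\label{eq:expand}
Q_I=k^2\sum_a\nu_a^2+k\,\tD_W+\sum_a\tD_{Z_a}^2,
\qquad\text{where }\ W=2\sum_a\nu_aZ_a .
\end{equation}

\paragraph{Invariance.}
The action $\rho_I$ extends to a holomorphic action of $SL(2,\C)$ on $M$, $L$
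and $\delta$. If $g\in G$ acts diagonally, then
$g\rho_I(g')g^{-1}=\rho_I(gg'g^{-1})$. Write $\Ad_g\xi_a=\sum_bc_{ba}\xi_b$,
with $(c_{ba})\in SO(3,\C)$. Differentiating in $g'$, we get
$$ g_*Z_a=\sum_bc_{ba}Z_b,\qquad gK_ag^{-1}=\sum_bc_{ba}K_b, $$
the second equality holding on local holomorphic sections. Since $G$ preserves
$\widetilde\nabla$ and $\varphi$, we have $g\tD_Zg^{-1}=\tD_{g_*Z}$. So the
operators $\tD_{Z_a}$ transform by the same matrix, and so do the functions
$\nu_a=k^{-1}(K_a-\tD_{Z_a})$. This matrix is orthogonal. Therefore
$$ \sum_a\nu_a^2,\qquad W,\qquad \sum_a\tD_{Z_a}^2 $$
are all $G$-invariant. We now compute the three terms of (\ref{eq:expand}) on
$\pi^*s$, for a section $s$ of $L_\ell^k\otimes\delta_\ell$. We use local
frames $t$, $\sigma$ on $\module_\ell$ and their pull-backs on $M_s$.

\paragraph{The first term.}
The function $\sum_a\nu_a^2$ is $G$-invariant and equal to $q$ on $P$. So it is
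$\pi^*h_I$.

\paragraph{The second term.}
On $P$ we have $W=2\sum_a\mu_aZ_a=Z_q$. The Hamiltonian vector field of the
invariant function $q$ is tangent to $P$ and projects to that of $h_I$. Since
$\pi$ is holomorphic, $W$ projects to $Z_{h_I}$ at the points of $P$, and by
invariance at all points of $M_s$.

Let $\Omega=\varphi_\ell(\sigma^2)$ and
$\widetilde\Omega=\varphi((\pi^*\sigma)^2)$. Being $G$-invariant, $W$ commutes
with the $Y_a$. So $\dLie_W$ commutes with $\iota_\gamma$, and (\ref{eq:gamma})
gives
$$ \iota_\gamma\,\dLie_W\widetilde\Omega=\dLie_W\,\pi^*\Omega
=\pi^*\dLie_{Z_{h_I}}\Omega . $$
Taking the components of type $(n-3,0)$, we obtain
$\dv W=\pi^*\dv Z_{h_I}$. By (\ref{eq:local}), it follows that
$\tD_W\,\pi^*s=\pi^*(D_{Z_{h_I}}s)$.

\paragraph{The third term.}
By invariance, the formula $\pi^*(R_ks)=\sum_a\tD_{Z_a}^2\,\pi^*s$ defines an
operator $R_k$ on $\module_\ell$. By (\ref{eq:local}), its local expression is
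$$ \pi^*\bigl(e^{-k\phi}R_ku\bigr)
=\sum_a\bigl(Z_a+\tfrac12\dv Z_a\bigr)^2\,\pi^*\bigl(e^{-k\phi}u\bigr). $$
Since $Z_a$ has type $(1,0)$ and $\pi$ is holomorphic, any smooth function $F$
satisfies
$$ Z_a(\pi^*F)=\sum_jZ_a(\pi^*z_j)\,\pi^*(\partial_{z_j}F). $$
Apply this rule twice and restrict to a local section of $\pi$. The result has
the form (\ref{eq:elementary}), with coefficients which do not involve $k$. So
$(R_k)$ is elementary.

\medskip
Finally let $\Psi\in\Hilbert_{k\ell-1}$ and $s=V_k\Psi$. Adding the three
terms, we get
$$ V_kQ_I\Psi=k^2h_Is+kD_{Z_{h_I}}s+R_ks . $$
By (\ref{eq:KS}), the right-hand side is $k^2\preq_k(h_I)s+R_ks$. \qed

\subsection{Proof of proposition \ref{prop:parts}}\label{sec:parts}

After multiplying $R_k$ on the left by the functions of a finite partition of
unity, we may assume that the $b_\alpha$ are compactly supported in one chart.
Write the product of $|\sigma|^2$ and the Liouville measure as $w\,d\lambda$,
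where $d\lambda$ is the Lebesgue measure of the chart. The function $w$ is
smooth, positive and independent of $k$. Let $s$ be a smooth section and $s'$ a
holomorphic one, with local expressions $u$ and $v$. Since
$\partial_{z_j}\bar v=0$, integration by parts gives
$$ (R_ks,s')=\sum_\alpha\int b_\alpha\,\partial_z^\alpha\bigl(e^{-k\phi}u\bigr)\,
\bar v\,w\,d\lambda=\int r\,u\bar v\,e^{-k\phi}\,w\,d\lambda=(rs,s'), $$
where
\begin{equation}\label{eq:r}
r=w^{-1}\sum_\alpha(-1)^{|\alpha|}\,\partial_z^\alpha(w\,b_\alpha).
\end{equation}
Hence $\Pi_kR_k=\Pi_kr$.

By (\ref{eq:local}), the sequence $(D_{Z_f})$ is elementary in every chart. Its
coefficients are obtained from $f$ by fixed linear differential operators. By
(\ref{eq:r}), the corresponding function $r$ is then $Bf$ for a linear
differential operator $B$ independent of $k$. The second assertion now follows
from (\ref{eq:KS}). \qed

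\begin{rem}
One can take $B=-\frac12\Delta$, where $\Delta$ is the holomorphic Laplacian of
$\module_\ell$, cf. \cite[section 1.4]{Ch1}. Equation (\ref{eq:exact}) then
becomes
$$ k^{-2}V_kQ_IV_k^{-1}
=\Pi_k\Bigl(h_I-\frac1{2k}\Delta h_I+\frac1{k^2}\,r\Bigr). $$
So the contravariant symbol stops after three terms, and there is no remainder.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} J.~E. Andersen. Hitchin's connection, Toeplitz operators and
symmetry invariant deformation quantization. \emph{Quantum Topol.} 3 (2012).
arXiv:math/0611126.

\bibitem{BoGu} L.~Boutet de Monvel and V.~Guillemin. \emph{The spectral theory
of Toeplitz operators}. Annals of Mathematics Studies 99, Princeton University
Press, 1981.

\bibitem{CLL} K.~Chan, N.~C. Leung and Q.~Li. Quantizable functions on K\"ahler
manifolds and non-formal quantization. arXiv:2210.02008.

\bibitem{Ch1} L.~Charles. Symbolic calculus for Toeplitz operators with
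half-forms. \emph{J. Symplectic Geom.} 4 (2006). arXiv:math/0602167.

\bibitem{Ch2} L.~Charles. Toeplitz operators and Hamiltonian torus actions.
\emph{J. Funct. Anal.} 236 (2006). arXiv:math/0405128.

\bibitem{Ch} L.~Charles. On the quantization of polygon spaces. \emph{Asian J.
Math.} 14 (2010), 109--152. arXiv:0806.1585.

\bibitem{Ch3} L.~Charles. Subprincipal symbol for Toeplitz operators.
arXiv:1410.2066.

\bibitem{GuSt} V.~Guillemin and S.~Sternberg. Geometric quantization and
multiplicities of group representations. \emph{Invent. Math.} 67 (1982),
515--538.

\bibitem{HaKi} B.~C. Hall and W.~D. Kirwin. Unitarity in ``quantization
commutes with reduction''. \emph{Comm. Math. Phys.} 275 (2007).
arXiv:math/0610005.

\bibitem{KaMi} M.~Kapovich and J.~J. Millson. The symplectic geometry of
polygons in Euclidean space. \emph{J. Differential Geom.} 44 (1996), 479--513.

\bibitem{MaZh} X.~Ma and W.~Zhang. \emph{Bergman kernels and symplectic
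reduction}. Ast\'erisque 318 (2008). arXiv:math/0607605.

\bibitem{MaPa} J.~March\'e and T.~Paul. Toeplitz operators in TQFT via skein
theory. \emph{Trans. Amer. Math. Soc.} 367 (2015). arXiv:1108.0629.

\bibitem{Tu} G.~M. Tuynman. Quantization: towards a comparison between methods.
\emph{J. Math. Phys.} 28 (1987), 2829--2840.

\end{thebibliography}
\end{document}
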